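\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Qch}{Qch}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}

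\title{The Serre correspondence for finite endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the category equivalence of Artin and Van den Bergh from automorphisms of a projective scheme to finite endomorphisms $\sigma$. It holds for all sufficiently ample sheaves exactly when some sheaf is right $\sigma$-ample. The twisted homogeneous coordinate ring is then Koszul and right coherent, though it need not be left coherent. A derived version holds on both sides for every $\sigma$. As an application, the $\mc{D}$-modules on any smooth projective variety in characteristic $p$ form the noncommutative projective scheme of a Koszul ring.
\end{abstract}

\section{Introduction}

Fix a projective scheme $X$ over a field $k$ with $H^0(\Oh_X)=k$, a finite endomorphism $\sigma$, and an invertible sheaf $\cL$. The sections of the sheaves
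\[
\cL_n=\cL\otimes\sigma^*\cL\otimes\dots\otimes(\sigma^{n-1})^*\cL
\]
form the twisted homogeneous coordinate ring $B$. This is the ring of global sections of a bimodule algebra $\cB$ on $X$. Write $\QGr$ for graded right modules modulo torsion. We say that the \emph{Serre correspondence} holds if $B$ is finitely generated and global sections induce an equivalence $\QGr\cB\to\QGr B$.

For an automorphism, $\QGr\cB$ is the category $\Qch X$ of quasi-coherent sheaves. Artin and Van den Bergh \cite{av} proved the correspondence in this case when $\cL$ is $\sigma$-ample, and Keeler \cite{k} showed that such an $\cL$ exists exactly when $\sigma$ acts quasi-unipotently on numerical classes of divisors. Van den Bergh \cite{vdb} extended the correspondence to ample noetherian bimodule algebras.

Keeler and Retert \cite{kr} took up non-invertible $\sigma$. On a regular variety they found that $\cL$ can be right $\sigma$-ample but never left $\sigma$-ample, and that in the right ample case neither $B$ nor $\cB$ is noetherian. For this reason they left the category equivalence open. We settle it in Theorem~\ref{thm:criterion} and Corollary~\ref{cor:main}.

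\begin{theorem}\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item Some invertible sheaf on $X$ is right $\sigma$-ample.
\item The Serre correspondence holds for some ample $\cL$.
\item The Serre correspondence holds for every sufficiently ample $\cL$.
\end{enumerate}
Whenever it holds for an ample $\cL$, the ring $B$ is finitely presented and right graded coherent, and its finitely presented graded modules modulo torsion form the category
\[
\qgr B\simeq\varinjlim\bigl(\coh X\xrightarrow{\ \Phi\ }\coh X\xrightarrow{\ \Phi\ }\cdots\bigr),
\qquad \Phi=\sigma_*(-\otimes\cL).
\]
\end{theorem}

Condition (1) holds if $\sigma^*\cH\otimes\cH^{-1}$ is nef for some ample $\cH$. This covers all polarized endomorphisms, and Frobenius in particular.

The obstructions found in \cite{k} and \cite{kr} disappear on passing to unbounded derived categories. Let $\widetilde X$ be the inverse limit of $\cdots\xrightarrow{\sigma}X\xrightarrow{\sigma}X$.

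\begin{theorem}\label{thm:B}
Let $\sigma$ be any finite endomorphism and let $\cL$ be sufficiently ample. Then $B$ is Koszul, and
\[
D(\QGr B)\simeq D(\QGr\cB),\qquad D(\QGr B^{\op})\simeq D(\Qch\widetilde X).
\]
If $\sigma$ is an automorphism, quasi-unipotent or not, all four categories are equivalent to $D(\Qch X)$.
\end{theorem}

For the Frobenius endomorphism both sides are familiar. Let $\mc{D}_X$ be Grothendieck's sheaf of differential operators. In Section~\ref{sec:frob} we obtain

\begin{theorem}\label{thm:C}
Let $X$ be a smooth projective variety of dimension $d$ over a perfect field of characteristic $p$. Let $\cH$ be ample and globally generated, let $a\geq d+1$, and put
\[
B=\bigoplus_{n\geq0}H^0\bigl(\cH^{a(p^n-1)}\bigr),\qquad b\cdot c=b\,c^{p^n}\quad(b\in B_n).
\]
Then $B$ is finitely presented and right graded coherent, and $\QGr B$ is equivalent to the category of quasi-coherent left $\mc{D}_X$-modules. For $a\gg0$, the ring $B$ is Koszul and $\QGr B^{\op}$ is derived equivalent to the perfection of $X$.
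\end{theorem}

Section~\ref{sec:examples} shows that right $\sigma$-ampleness of $\cL$ alone is not enough, and finds the exact amount of positivity needed in two cases. For an endomorphism of $\PP^m$ given by forms of degree $q\geq 2$, the correspondence holds for $\Oh(a)$ if and only if $a>m(q-1)$. So the bound in Theorem~\ref{thm:C} is sharp. For an endomorphism of degree $q\geq2$ of an elliptic curve in characteristic zero, it holds if and only if $\deg\cL>(\sqrt q-1)^2$. We also show that the Frobenius rings of \cite[Section~5]{kr} are all free algebras, and that $B$ can fail to be left coherent for arbitrarily positive $\cL$.

Our proof of the equivalence follows the pattern of \cite{av,az} and of Polishchuk's version for coherent algebras \cite{p1}. Smith \cite{sm} described $\QGr$ of a path algebra by a similar direct limit. The closest precedent for Theorem~\ref{thm:B} is Polishchuk's work \cite{p2} on derived autoequivalences of elliptic curves. When $\sigma$ is the identity, the Koszul property goes back to Backelin \cite{ba}. The multiplication in Theorem~\ref{thm:C} is that of Katzman, Schwede, Singh and Zhang \cite{kssz}. We do not address the coherence of $B$ when no sheaf is right $\sigma$-ample.

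\section{Finite endomorphisms and regularity}

We keep the notation above, put $d=\dim X\geq1$, and fix a very ample sheaf $\Oh(1)$. Varieties are geometrically integral. We do not assume that $\sigma$ is flat. In order to include the absolute Frobenius, we allow $\sigma$ to act on $k=H^0(\Oh_X)$ by an automorphism; then $B_0=k$ need not be central.

Define functors on $\Qch X$ by $\Phi\cF=\sigma_*(\cF\otimes\cL)$ and $\Psi\cF=\cL\otimes\sigma^*\cF$. The functor $\Phi$ is exact and faithful, and it preserves coherence and direct limits. The functor $\Psi$ preserves short exact sequences of vector bundles. We have $\Phi^n\cF=\sigma^n_*(\cF\otimes\cL_n)$ and $\Psi^n\cF=\cL_n\otimes\sigma^{n*}\cF$. By the projection formula,
\begin{equation}\label{eq:proj}
H^i\bigl((\Phi^n\cF)(j)\bigr)=H^i\bigl(\cF\otimes\cL_n\otimes\sigma^{n*}\Oh(j)\bigr).
\end{equation}
The sheaf $\cL$ is \emph{right $\sigma$-ample} if each coherent $\cF$ has $H^i(\Phi^n\cF)=0$ for $i>0$ and $n\gg0$.

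A coherent sheaf $\cF$ is \emph{$m$-regular} if $H^i(\cF(m-i))=0$ for all $i>0$. By Mumford's theorem \cite[Lecture~14]{mu}, such an $\cF$ is also $(m+1)$-regular, $\cF(m)$ is globally generated, and $H^0(\cF(m))\otimes H^0(\Oh(j))\to H^0(\cF(m+j))$ is onto for $j\geq0$. We also use Fujita's vanishing theorem \cite{fu,k2}: for each coherent $\cF$ there is an $N$ such that $H^i(\cF(N)\otimes\cN)=0$ for all $i>0$ and all nef invertible sheaves $\cN$.

The first assertion below is a form of Keeler's criterion \cite{k2}.

\begin{lemma}\label{lem:ample}
The sheaf $\cL$ is right $\sigma$-ample if and only if, for each $N$, the sheaf $\cL_n(-N)$ is nef for $n\gg0$. In that case:
\begin{enumerate}
\item for coherent $\cF$ and $n\gg0$, the sheaf $\cF\otimes\cL_n$ is globally generated and $\Phi^n\cF$ is $d$-regular;
\item every ample invertible sheaf is right $\sigma$-ample.
\end{enumerate}
\end{lemma}

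\begin{proof}
If $\cL$ is right $\sigma$-ample, then $\cF\otimes\cL_n$ is $0$-regular for $n\gg0$, hence globally generated. Taking $\cF=\Oh(-N)$ gives nefness. The converse follows from Fujita's theorem. So does the $d$-regularity, by \eqref{eq:proj}, because $\sigma^{n*}\Oh(d-i)$ is nef for $i\leq d$.

Let $\cH$ be ample, and choose $m>0$ with $\cH^m\otimes\cL^{-1}$ globally generated. Then $(\cH_n(-N))^m=(\cH^m\otimes\cL^{-1})_n\otimes\cL_n(-mN)$ is nef for $n\gg0$. This proves (2).
\end{proof}

For a coherent sheaf $\cF$, let $R(\cF)$ be the kernel of the evaluation map $H^0(\cF)\otimes\Oh_X\to\cF$. Fix $r\geq1$ such that $\Oh_X$ is $r$-regular.

\begin{lemma}\label{lem:kernel}
If $\cF$ is $0$-regular, then $R(\cF)$ is $r$-regular.
\end{lemma}

\begin{proof}
The evaluation map is onto. For $i\geq2$, the group $H^i(R(\cF)(r-i))$ lies between $H^{i-1}(\cF(r-i))$ and $H^0(\cF)\otimes H^i(\Oh(r-i))$, both of which vanish. For $i=1$, use $H^1(\Oh(r-1))=0$ and the surjectivity of $H^0(\cF)\otimes H^0(\Oh(r-1))\to H^0(\cF(r-1))$.
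\end{proof}

\begin{definition}
An ample sheaf $\cL$ is \emph{$\sigma$-positive} (for $r$) if $\Phi\cF$ is $0$-regular for every $r$-regular coherent sheaf $\cF$, and $\Psi\cE$ is $0$-regular for every $r$-regular vector bundle $\cE$.
\end{definition}

Although this concerns an unbounded family of sheaves, it follows from finitely many vanishings. The resolution used to see this is as in \cite{ara}.

\begin{lemma}\label{lem:positive}
An ample sheaf $\cL$ is $\sigma$-positive provided that
\[
H^{i+j}\bigl(\cL(-(j+1)r)\otimes\sigma^*\Oh(-i)\bigr)=0=H^{i+j}\bigl(\cL(-i)\otimes\sigma^*\Oh(-(j+1)r)\bigr)
\]
whenever $i\geq1$, $j\geq0$ and $i+j\leq d$. In particular, there is an $N$ such that $\cL$ is $\sigma$-positive whenever $\cL(-N)$ is nef.
\end{lemma}

\begin{proof}
By repeated use of Lemma~\ref{lem:kernel}, an $r$-regular sheaf $\cF$ has a resolution $\cdots\to\mc{P}_1\to\mc{P}_0\to\cF\to0$ in which $\mc{P}_j$ is a finite sum of copies of $\Oh(-(j+1)r)$. It stays exact under $\Phi$. The first hypothesis says that $H^{i+j}((\Phi\mc{P}_j)(-i))=0$ for all $j$. Cohomology vanishes above degree $d$, so dimension shifting gives $H^i((\Phi\cF)(-i))=0$.

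If $\cF$ is a vector bundle, so are all the syzygies. The resolution then stays exact under $\Psi$, and the second hypothesis applies in the same way. The last assertion is Fujita's theorem.
\end{proof}

From now on, \emph{sufficiently ample} means that $\cL(-N)$ is nef, where $N$ is given by Lemma~\ref{lem:positive} for some $r\geq d$. All high powers of an ample sheaf are sufficiently ample.

\section{Modules over the bimodule algebra}

The bimodule algebra of \cite{vdb,kr} is $\cB=\bigoplus_n{}_1(\cL_n)_{\sigma^n}$. It is the tensor algebra of its degree one part, and tensoring on the right with that part is $\Phi$. So a graded right $\cB$-module is a sequence $\cM=(\cM_n)_{n\in\ZZ}$ of quasi-coherent sheaves with maps $\Phi\cM_n\to\cM_{n+1}$. These modules form a Grothendieck category $\Gr\cB$.

Call $\cM$ \emph{torsion} if, for each coherent subsheaf $\cN\subset\cM_n$, the map $\Phi^j\cN\to\cM_{n+j}$ is zero for $j\gg0$. Torsion modules form a localizing subcategory, and $\QGr\cB$ is the quotient. A graded $B$-module is torsion if each element is killed by some $B_{\geq j}$. When $B$ is finitely generated these modules also form a localizing subcategory, with quotient $\QGr B$. We write $\pi$ for both quotient functors, and $\qgr B$ for the full subcategory of images of finitely presented modules. The ring $B$ is \emph{right graded coherent} if its finitely generated graded right ideals are finitely presented.

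For a sheaf $\cF$, the induced module $\cF\otimes\cB$ has components $\Phi^n\cF$ for $n\geq0$. We identify $\cB$ with $\Oh_X\otimes\cB$. Then
\begin{equation}\label{eq:induced}
\begin{gathered}
\Hom\bigl((\cF\otimes\cB)(-n),\cM\bigr)=\Hom(\cF,\cM_n),\\
(\cF\otimes\cB)_{\geq n}=(\Phi^n\cF\otimes\cB)(-n).
\end{gathered}
\end{equation}
Hence a map between finite sums of shifted induced modules is, in degrees at least $n$ for $n\gg0$, induced by its component of degree $n$.

Put $\Gamma\cM=\bigoplus_nH^0(\cM_n)=\bigoplus_n\Hom(\cB(-n),\cM)$. This is a graded right module over $B=\Gamma\cB$. The product of $s\colon\Oh_X\to\cM_n$ and $b\colon\Oh_X\to\Phi^j\Oh_X$ is the composite
\[
\Oh_X\xrightarrow{\ b\ }\Phi^j\Oh_X\xrightarrow{\Phi^js}\Phi^j\cM_n\longrightarrow\cM_{n+j}.
\]
The functor $\Gamma$ has a left adjoint $T=-\otimes_B\cB$, and $T(B(n))=\cB(n)$. Set
\[
\Gamma_*\cF=\Gamma(\cF\otimes\cB)=\bigoplus_{n\geq0}H^0(\Phi^n\cF),\qquad
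\Gamma^\ell_*\cF=\bigoplus_{n\geq0}H^0(\Psi^n\cF).
\]
The second is a left $B$-module, with $b\cdot s=b\otimes\sigma^{j*}s$ for $b\in B_j$. Note that $B_{\geq1}=\Gamma_*(\Phi\Oh_X)(-1)=\Gamma_*^\ell(\Psi\Oh_X)(-1)$.

\begin{lemma}\label{lem:colimit}
The shifts of the modules $\cF\otimes\cB$, for $\cF$ coherent, form a full subcategory of $\QGr\cB$ equivalent to $\varinjlim(\coh X,\Phi)$.
\end{lemma}

\begin{proof}
As $\Phi$ is exact and faithful, $\cG\otimes\cB$ has no nonzero torsion submodule. A submodule of $\cF\otimes\cB$ has torsion quotient exactly when it contains a tail $(\cF\otimes\cB)_{\geq n}$. By \eqref{eq:induced}, the morphisms from $\pi(\cF\otimes\cB)$ to $\pi(\cG\otimes\cB)$ therefore form the group $\varinjlim_n\Hom(\Phi^n\cF,\Phi^n\cG)$.
\end{proof}

The functor $\Phi$ has the right adjoint $\Phi^!=\cL^{-1}\otimes\sigma^!(-)$.

\begin{lemma}\label{lem:flat}
If $\sigma$ is flat, then $\QGr\cB$ is equivalent to the category of sequences $(\cM_n)_{n\geq0}$ of quasi-coherent sheaves with isomorphisms $\cM_n\cong\Phi^!\cM_{n+1}$. For an automorphism this category is $\Qch X$.
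\end{lemma}

\begin{proof}
By flatness, $\Phi^!$ is exact and preserves direct limits. So the modules whose adjoint structure maps $\cM_n\to\Phi^!\cM_{n+1}$ are isomorphisms form an abelian subcategory of $\Gr\cB$. Such a module is determined by its components with $n\geq0$. The inclusion of this subcategory has the exact left adjoint
\[
\cM\longmapsto\bigl(\varinjlim\nolimits_j(\Phi^!)^j\cM_{n+j}\bigr)_n.
\]
This functor kills $\cM$ exactly when each coherent subsheaf of each $\cM_n$ maps to zero in some $(\Phi^!)^j\cM_{n+j}$, that is, when $\cM$ is torsion. An exact functor with a fully faithful right adjoint is the quotient by its kernel \cite[Chapter~III]{ga}.
\end{proof}

A free resolution is \emph{linear} if its $i$th term is a finite sum of copies of $B(-i)$, and $B$ is \emph{Koszul} if $k=B/B_{\geq1}$ has a linear resolution.

\begin{proposition}\label{prop:koszul}
Let $\cL$ be $\sigma$-positive.
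\begin{enumerate}
\item If $\cF$ is $0$-regular, then $\Gamma_*\cF$ has a linear resolution $P_\bullet$, and the augmented complex $TP_\bullet\to\cF\otimes\cB$ has torsion homology.
\item If $\cE$ is a $0$-regular vector bundle, then $\Gamma_*^\ell\cE$ has a linear resolution.
\item The ring $B$ is Koszul.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\cF_0=\cF$ and $\cF_{i+1}=\Phi R(\cF_i)$. By Lemma~\ref{lem:kernel} and induction, all $\cF_i$ are $0$-regular, and so is $\Phi^nR(\cF_i)$ for $n\geq1$. Consider the exact sequences
\[
0\to R(\cF_i)\otimes\cB\to H^0(\cF_i)\otimes_k\cB\to\cF_i\otimes\cB\to0.
\]
They stay exact under $\Gamma$. Indeed, in degree $0$ the right-hand map is bijective on sections, and in degree $n\geq1$ we have $H^1(\Phi^nR(\cF_i))=0$. We get exact sequences
\[
0\to\Gamma_*(\cF_{i+1})(-1)\to H^0(\cF_i)\otimes_kB\to\Gamma_*\cF_i\to0,
\]
which splice to a linear resolution $P_\bullet$. The $i$th homology of the augmented complex $TP_\bullet$ is a shift of $(R(\cF_i)\otimes\cB)/(R(\cF_i)\otimes\cB)_{\geq1}$, which is torsion. This proves (1).

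The same argument with $\cE_0=\cE$ and $\cE_{i+1}=\Psi R(\cE_i)$ proves (2), since all the sheaves involved are vector bundles. For (3), apply (1) to $\Phi\Oh_X$.
\end{proof}

\section{Ampleness and coherence}

We can now say exactly when the Serre correspondence holds. The noetherian hypothesis of \cite{vdb} is replaced by the finite generation of a single module.

\begin{theorem}\label{thm:criterion}
For an ample sheaf $\cL$, the following are equivalent.
\begin{enumerate}
\item The Serre correspondence holds.
\item For each coherent $\cF$, finitely many homogeneous elements of $\Gamma_*\cF$ generate a $\cB$-submodule of $\cF\otimes\cB$ that contains a tail.
\item $\cL$ is right $\sigma$-ample and $\Gamma_*\cF$ is finitely generated for each coherent $\cF$.
\item $\cL$ is right $\sigma$-ample and $\Gamma_*\Oh(-d)$ is finitely generated.
\end{enumerate}
Under these conditions $B$ is finitely presented and right graded coherent, and $\qgr B\simeq\varinjlim(\coh X,\Phi)$.
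\end{theorem}

\begin{proof}
When $\cL$ is right $\sigma$-ample, $\Gamma_*$ takes a finite exact sequence of coherent sheaves to a sequence that is exact in large degrees. We use this throughout, along with the fact that $\Gamma_*\cF$ is finitely generated as soon as one of its tails is.

(1)$\Rightarrow$(2). Let $\cM=\cF\otimes\cB$, and let $\cM'$ be the submodule generated by all homogeneous sections. Then $\Gamma\cM'=\Gamma\cM$, so $\cM/\cM'$ is torsion. Hence $\cM'_n=\cM_n$ for some $n\geq0$. As $\cM_n$ is coherent, finitely many sections suffice.

(2)$\Rightarrow$(3). Apply (2) to $\cF=\Oh(-N)$, obtaining sections $s_i\in H^0(\cL_{n_i}(-N))$. They have no common zero $x$, since $\mathfrak m_x\cF\otimes\cB$ contains no tail of $\cF\otimes\cB$. So on each integral curve some $\cL_{n_i}(-N)$ has nonnegative degree. Because $\cL$ is ample, $\cL_n(-N)$ is then nef for $n\geq\max n_i$. By Lemma~\ref{lem:ample}, $\cL$ is right $\sigma$-ample.

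For any coherent $\cF$, condition (2) gives a map $\bigoplus\cB(-n_i)\to\cF\otimes\cB$ whose tail is induced by a surjection of coherent sheaves. Therefore $\bigoplus B(-n_i)\to\Gamma_*\cF$ is onto in large degrees, and $\Gamma_*\cF$ is finitely generated.

(3)$\Rightarrow$(2). Generators of $\Gamma_*\cF$ give a map $\bigoplus\cB(-n_i)\to\cF\otimes\cB$. Its tail is induced by a map of coherent sheaves, say with cokernel $\cG$. Exactness in large degrees gives $H^0(\cG\otimes\cL_j)=0$ for $j\gg0$. By Lemma~\ref{lem:ample}(1), $\cG=0$.

(3)$\Leftrightarrow$(4). One direction is clear. For the other, Lemma~\ref{lem:ample}(1) shows that some $\Phi^n\cF$ is a quotient of a finite sum of copies of $\Oh(-d)$. So (4) implies that the tail $\Gamma_*(\Phi^n\cF)(-n)$ of $\Gamma_*\cF$ is finitely generated.

(2) and (3)$\Rightarrow$(1). The ring $B$ is finitely generated because $B_{\geq1}$ is a finitely generated right ideal. We proceed in three steps.

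First, $\pi\Gamma$ is exact. Let $\cM\to\cM''$ be onto and let $s\in H^0(\cM''_n)$. Choose a coherent subsheaf $\cN\subset\cM_n$ with image $\cN''=\Oh_Xs$. The set $sB_j$ comes from $H^0(\Phi^j\cN'')$, and $H^0(\Phi^j\cN)$ maps onto this group for $j\gg0$. Thus $\Gamma\cM\to\Gamma\cM''$ has torsion cokernel.

Second, $\cM$ is torsion if and only if $\Gamma\cM$ is. The forward direction is immediate. Suppose $\Gamma\cM$ is torsion, let $\cN\subset\cM_n$ be coherent, and consider the induced map $u\colon(\cN\otimes\cB)(-n)\to\cM$. Since $\Gamma_*\cN$ is finitely generated, $\Gamma u$ vanishes in all degrees at least $n+j$, for some $j$. Condition (2) for $\Phi^j\cN$ now shows that $u$ vanishes on a tail, as required.

Third, these two steps show that $\Gamma$ induces an exact functor $\overline\Gamma\colon\QGr\cB\to\QGr B$ which reflects isomorphisms. The functors $\pi$ and $\pi\Gamma T$ are right exact and preserve direct sums, and the unit $P\to\Gamma TP$ is an isomorphism for $P=B(n)$. Hence $\pi\cong\pi\Gamma T$. It follows that $\pi T$ inverts every map that $\pi$ inverts, so $T$ induces a functor $\overline T$ with $\overline\Gamma\,\overline T\cong\mathrm{id}$. By the triangle identity, $\pi\Gamma$ inverts the counit $T\Gamma\cM\to\cM$. So $\pi$ inverts it too, and $\overline T\,\overline\Gamma\cong\mathrm{id}$.

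It remains to prove the last sentence of the theorem. A map from a finitely generated free module $P$ to $\Gamma_*\cF$ is obtained by applying $\Gamma$ to a map $TP\to\cF\otimes\cB$. By \eqref{eq:induced} and left exactness, its kernel has a tail $\Gamma_*(\mc{K})(-n)$ with $\mc{K}$ coherent. This kernel is finitely generated by (3). Taking $\cF=\Oh_X$ shows that $B$ is right graded coherent. In particular $B_{\geq1}$ is a finitely presented module, so $B$ is a finitely presented ring.

The same argument shows that each $\Gamma_*\cF$ is finitely presented. Conversely, if $P$ is finitely presented, then a tail of $TP$ is induced from a coherent sheaf. Now apply Lemma~\ref{lem:colimit}.
\end{proof}

\begin{corollary}\label{cor:generated}
Let $\cL$ be ample. If for each coherent $\cF$ some $\Phi^n\cF$ is globally generated, then the Serre correspondence holds.
\end{corollary}

\begin{proof}
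Condition (2) of Theorem~\ref{thm:criterion} is satisfied.
\end{proof}

Global generation of the pushforward $\Phi^n\cF$ is a stronger demand than global generation of $\cF\otimes\cL_n$. We will see in Section~\ref{sec:examples} that it does not follow from right $\sigma$-ampleness, and that it is not necessary for the correspondence.

\begin{corollary}\label{cor:main}
If some invertible sheaf is right $\sigma$-ample, then the Serre correspondence holds for every sufficiently ample $\cL$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ample}, $\cL$ is right $\sigma$-ample and $\Phi^n\cF$ is $d$-regular for $n\gg0$. As $\cL$ is $\sigma$-positive for some $r\geq d$, the sheaf $\Phi^{n+1}\cF$ is $0$-regular. Apply Corollary~\ref{cor:generated}.
\end{proof}

Together with Theorem~\ref{thm:criterion}, this proves Theorem~\ref{thm:A}.

\section{Derived categories}

In this section we prove Theorem~\ref{thm:B} for every $\sigma$-positive $\cL$. No $\sigma$-ampleness is assumed on either side.

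We recall some standard facts. If $\mathsf N$ is a localizing subcategory of a Grothendieck category $\mathsf A$, then $D(\mathsf A/\mathsf N)$ is the Verdier quotient of $D(\mathsf A)$ by the complexes with cohomology in $\mathsf N$ \cite{kra}. On a quasi-compact separated scheme, $D(\Qch)$ is the derived category of complexes with quasi-coherent cohomology, and vector bundles are compact in it \cite{bn,ne}. A set of compact objects with zero right orthogonal generates the whole category as a localizing subcategory, and the sheaves $\Oh(j)$, $j\in\ZZ$, form such a set in $D(\Qch X)$ \cite{ne}. By the Koszul complex, those with $j\geq r$ already suffice.

Let $A$ be $B$ or $B^{\op}$. Let $T\colon\Gr A\to\mathsf A$ be a functor with a right adjoint, and let $G\dashv U$ be the derived adjoint pair. Call a complex \emph{negligible} if its cohomology is torsion (over $A$) or lies in $\mathsf N$ (in $\mathsf A$). A \emph{weak equivalence} is a morphism with negligible cone.

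\begin{lemma}\label{lem:derived}
The functor $G$ induces an equivalence $D(\QGr A)\to D(\mathsf A/\mathsf N)$ provided that:
\begin{itemize}
\item[(a)] $U$ preserves direct sums and negligible complexes;
\item[(b)] $G(k(n))$ is negligible for all $n$;
\item[(c)] the unit $A(n)\to UG(A(n))$ is a weak equivalence for all $n$;
\item[(d)] $D(\mathsf A)$ is generated, as a localizing subcategory, by objects $C$ that admit a weak equivalence $GP\to C$ for some $P$.
\end{itemize}
\end{lemma}

\begin{proof}
The complexes $P$ with $GP$ negligible form a localizing subcategory. By (b) it contains every module killed by some $A_{\geq j}$. Taking countable homotopy colimits, we see that it contains all torsion modules, and then all negligible complexes that are bounded below. Since $G$ is a left derived functor, $H^i(GP)=H^i(G\tau_{\geq i}P)$. So $G$ preserves all negligible complexes.

The objects at which the unit is a weak equivalence form a localizing subcategory, by (a). By (c) this is all of $D(\Gr A)$. The triangle identity then shows that the counit is a weak equivalence at each $GP$. By naturality it is one at each $C$ in (d), hence at every object. Thus $G$ and $U$ induce inverse equivalences of the Verdier quotients.
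\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The ring $B$ is Koszul by Proposition~\ref{prop:koszul}. Also $H^i(\cL_n)=0$ for $i,n>0$, since $\Phi^n\Oh_X$ is $0$-regular.

\emph{Right modules.} Take $\mathsf A=\Gr\cB$, let $\mathsf N$ consist of the torsion modules, and let $T=-\otimes_B\cB$. The functor $\cM\mapsto\cM_n$ and its left adjoint in \eqref{eq:induced} are both exact. Hence $(U\cM)_n=R\Gamma(X,\cM_n)$, and $U$ preserves direct sums.

A torsion module $\cM$ is a directed union of submodules concentrated in finitely many degrees, so each $R^i\Gamma\cM$ is torsion. As $R^i\Gamma=0$ for $i>d$, the hypercohomology spectral sequence gives (a). Proposition~\ref{prop:koszul}(1), applied to $\Phi\Oh_X$, shows that $G(B_{\geq1})\to GB$ is a weak equivalence. This is (b). The cone of the unit at $B$ has cohomology only in internal degree $0$, which gives (c). The modules $(\Oh(j)\otimes\cB)(-n)$ with $j\geq r$ are compact generators by \eqref{eq:induced}, and Proposition~\ref{prop:koszul}(1) gives (d).

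\emph{Left modules.} The scheme $\widetilde X$ is quasi-compact and separated. It has affine projections $\rho_n\colon\widetilde X\to X$, for $n\in\ZZ$, with $\rho_n=\sigma\rho_{n+1}$. Define invertible sheaves $\mc{J}_n$ on $\widetilde X$ by $\mc{J}_0=\Oh$ and $\mc{J}_{n+1}=\rho_{n+1}^*\cL\otimes\mc{J}_n$. Then $\mc{J}_{n+i}=\rho_{n+i}^*\cL_i\otimes\mc{J}_n$ for $i\geq0$. So
\[
\cG\longmapsto\bigoplus_nH^0(\widetilde X,\mc{J}_n\otimes\cG)
\]
is a functor to graded left $B$-modules, where $b\in B_i$ acts in degree $n$ as multiplication by $\rho_{n+i}^*b$. Its left adjoint $T$ sends $B(-n)$ to $\mc{J}_n^{-1}$. Take $\mathsf A=\Qch\widetilde X$ and $\mathsf N=0$. Then (a) is clear.

For a vector bundle $\cE$ on $X$, put $\cE\langle n\rangle=\mc{J}_n^{-1}\otimes\rho_n^*\cE$. Note that $(\Psi\cE)\langle n+1\rangle=\cE\langle n\rangle$. If $\cE$ is $0$-regular, the bundles $\cE_i$ in the proof of Proposition~\ref{prop:koszul} give exact sequences
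\[
0\to\cE_{i+1}\langle n+i+1\rangle\to\bigl(\Oh_X\otimes H^0(\cE_i)\bigr)\langle n+i\rangle\to\cE_i\langle n+i\rangle\to0.
\]
Their splice is the image under $T$ of the linear resolution of $\Gamma^\ell_*\cE$, shifted by $-n$, since the differentials of both are given by the same matrices over $B_1$. Therefore
\[
G\bigl(\Gamma_*^\ell(\cE)(-n)\bigr)\cong\cE\langle n\rangle.
\]
For $\cE=\Psi\Oh_X$ this says that $G(B_{\geq1}(1-n))\to G(B(1-n))$ is an isomorphism, which is (b). As $\rho_0$ is affine, the sheaves $\rho_0^*\Oh(j)$ with $j\geq r$ are compact generators, and (d) follows.

For (c) it is enough, after reindexing, to treat $B$ itself. In degree $n\geq0$ the unit is $\rho_n^*\colon B_n\to R\Gamma(\widetilde X,\mc{J}_n)$. Now cohomology on $\widetilde X$ is the direct limit of cohomology along the tower. An element $b$ of the kernel has $\sigma^{j*}b=0$, and so $B_jb=0$, for $j\gg0$. Next let $c\in H^i(\widetilde X,\mc{J}_n)$, with $n\in\ZZ$. For all $j\gg0$ we have
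\[
\mc{J}_n=\rho_j^*(\cL_j\otimes\cL_{j-n}^{-1}),\qquad c=\rho_j^*c_j
\]
for a class $c_j$ on $X$. If $b\in B_{j-n}$, then $b\cdot c$ is the pullback of $b\otimes c_j\in H^i(X,\cL_j)$. It is thus zero when $i>0$, and it lies in the image of $B_j$ when $i=0$. So the cone of the unit is negligible.

The statement about automorphisms follows from Lemma~\ref{lem:flat} and $\widetilde X=X$.
\end{proof}

\section{The Frobenius endomorphism}\label{sec:frob}

Let $X$ be a smooth projective variety over a perfect field of characteristic $p$, with canonical sheaf $\omega$. The absolute Frobenius $f$ is finite and flat, and duality gives $f^!\cG\cong\omega\otimes f^*(\omega^{-1}\otimes\cG)$.

An \emph{$f$-divided sheaf} is a sequence $(\cE_n)_{n\geq0}$ of $\Oh_X$-modules with isomorphisms $\cE_n\cong f^*\cE_{n+1}$. The assignment $(\cE_n)\mapsto\cE_0$ lifts to an equivalence between $f$-divided sheaves and left $\mc{D}_X$-modules. This is due to Katz for vector bundles \cite[Theorem~1.3]{gi}, and it holds for arbitrary modules by \cite[Theorem~2.4]{be}. If $\cE_0$ is quasi-coherent then so is each $\cE_n$, being locally a direct summand of $f^n_*\cE_0$.

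\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\sigma=f$ and $\cL=\cH^{a(p-1)}$. Then $\cL_n=\cH^{a(p^n-1)}$, and $B$ is the ring in the statement. For coherent $\cF$ and $1\leq i\leq d$, the group
\[
H^i(\Phi^n\cF\otimes\cH^{-i})=H^i\bigl(\cF\otimes\cH^{(a-i)p^n-a}\bigr)
\]
vanishes for $n\gg0$, since $a>d$. Apply Mumford's theorem to the pushforward of $\Phi^n\cF$ under the finite map to projective space defined by $\cH$. It shows that $\Phi^n\cF$ is globally generated. By Corollary~\ref{cor:generated} and Theorem~\ref{thm:criterion}, $B$ is finitely presented and right graded coherent, and $\QGr B\simeq\QGr\cB$.

By Lemma~\ref{lem:flat}, an object of $\QGr\cB$ is a sequence of quasi-coherent sheaves with isomorphisms
\[
\cM_n\cong\cH^{a(1-p)}\otimes\omega\otimes f^*(\omega^{-1}\otimes\cM_{n+1}).
\]
In terms of $\cE_n=\cH^{-a}\otimes\omega^{-1}\otimes\cM_n$ these read $\cE_n\cong f^*\cE_{n+1}$. So $\QGr\cB$ is the category of quasi-coherent left $\mc{D}_X$-modules. The last assertion is Theorem~\ref{thm:B}, as $\widetilde X$ is the perfection of $X$.
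\end{proof}

\section{Projective space and other examples}\label{sec:examples}

In this section all morphisms are $k$-linear.

\subsection{Projective space}

Let $S=k[x_0,\dots,x_m]$. Let $\sigma$ be the endomorphism of $\PP^m$ given by a homomorphism $s\colon S\to S$ that sends the variables to forms of degree $q\geq2$ without a common zero. Let $\cL=\Oh(a)$ with $a\geq1$. Then $B_n=S_{ae_n}$, where $e_n=(q^n-1)/(q-1)$, and $\cL$ is right $\sigma$-ample.

For Frobenius, part (2) below was proved in \cite[Section~5]{kr} when $a=1$, and by Enescu and Yao \cite{ey} when $p-1$ divides $a$.

\begin{proposition}
In this situation:
\begin{enumerate}
\item If $a<q$, then $B$ is a free algebra.
\item The algebra $B$ is finitely generated if and only if $a\geq m(q-1)$.
\item The Serre correspondence holds if and only if $a>m(q-1)$. In that case $B$ is Koszul and graded coherent on both sides.
\end{enumerate}
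\end{proposition}

\begin{proof}
The ring $S$ is free over $s(S)$, and the degrees of a homogeneous basis are counted by $(1+t+\dots+t^{q-1})^{m+1}$. Hence $\Phi\Oh(j)$ is a sum of invertible sheaves, among which $\Oh(i)$ occurs exactly when
\begin{equation}\label{eq:split}
0\leq j+a-qi\leq(m+1)(q-1).
\end{equation}
Moreover $\Gamma_*\Oh(j)=\Gamma_*(\Phi\Oh(j))(-1)$ for $j<0$, and this module is nonzero.

If $a<q$ and $j\leq0$, then \eqref{eq:split} forces $i\leq0$. Start from $B_{\geq1}=\Gamma_*(\Phi\Oh)(-1)$ and repeatedly decompose the summands with $j<0$. After $n$ steps, $B_{\geq1}$ is the sum of a free module and a module that vanishes in degrees at most $n$. Each step keeps the free summands already found. So $B_{\geq1}$ is a free module, which proves (1).

Suppose $a\leq m(q-1)$. For each $j<0$, some $i<0$ satisfies \eqref{eq:split}. So $\Gamma_*\Oh(j)$ has nonzero direct summands beginning in arbitrarily high degree, and it is not finitely generated. By Theorem~\ref{thm:criterion} the correspondence fails. If $a<m(q-1)$, then some $i<0$ also satisfies \eqref{eq:split} for $j=0$, so $B_{\geq1}$ is not finitely generated.

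If $a\geq m(q-1)$, then every basis element of degree congruent to $a$ modulo $q$ has degree at most $a$. Therefore $S_{a+qt}=S_a\,s(S_t)$ for $t\geq0$, and $B_{n+1}=B_1B_n$. This completes (2).

Now let $a>m(q-1)$. The hypotheses of Lemma~\ref{lem:positive} hold with $r=1$: only $i+j=m$ matters, and then both invertible sheaves have degree at least $-m$. So $B$ is Koszul. Since $ae_n-mq^n\to\infty$, each coherent $\cF$ has $\Phi^n\cF$ $0$-regular for $n\gg0$, by \eqref{eq:proj}. Corollary~\ref{cor:generated} gives the correspondence, and with it right coherence.

For left coherence, note that a map of left modules $\bigoplus B(-n_i)\to B$ is, in large degrees and up to shift, $\Gamma_*^\ell$ of a map $\bigoplus\Oh(c_i)\to\Oh(c)$. Choose an exact sequence of finitely generated $S$-modules $\bigoplus S(b_j)\to\bigoplus S(c_i)\to S(c)$. Base change along the flat maps $s^n$ shows that
\[
\bigoplus\Gamma_*^\ell\Oh(b_j)\to\bigoplus\Gamma_*^\ell\Oh(c_i)\to\Gamma_*^\ell\Oh(c)
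\]
is exact. The degree $ae_n+bq^n$ of $\Psi^n\Oh(b)$ is either always negative or tends to infinity. In both cases $\Gamma_*^\ell\Oh(b)$ is finitely generated, by Proposition~\ref{prop:koszul}(2). So the kernel of the original map is finitely generated.
\end{proof}

\subsection{Elliptic curves}

Let $X$ be an elliptic curve over an algebraically closed field of characteristic zero. Let $\sigma$ have degree $q\geq2$ and let $\cL$ have degree $a>0$. We argue with slopes, as Polishchuk does for autoequivalences in \cite{p2}.

\begin{proposition}
The following are equivalent: $B$ is finitely generated; the Serre correspondence holds; $a>(\sqrt q-1)^2$.
\end{proposition}

\begin{proof}
Count torsion sheaves as semistable of slope $\infty$. Every coherent sheaf is a sum of semistable ones \cite{at}. Since $\sigma$ is \'etale, $\Phi$ preserves semistability, and it sends slope $\mu$ to $(\mu+a)/q$.

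If $\cF$ is semistable of slope $\mu>0$, the cone of its evaluation map is its twist by $\Oh_X$. This twist is a derived autoequivalence, so the cone is a shift of a semistable sheaf; see \cite[Sections~1--2]{p2}. Hence the evaluation map is onto if $\mu>1$, and otherwise its cokernel is semistable of slope $\mu/(1-\mu)$.

For any coherent $\cF$, let $\Theta\cF$ be the image under $\Phi$ of the cokernel of the evaluation map. Let $\cN_n\subset\Phi^n\cF$ be the degree $n$ part of the submodule of $\cF\otimes\cB$ generated by sections of degree less than $n$. It is a quotient of a sum of sheaves $\Phi^j\Oh_X$ with $j\geq1$, so $H^1(\cN_n)=0$. Thus every section of $\Phi^n\cF/\cN_n$ lifts to $\Phi^n\cF$, and by induction $\Phi^n\cF/\cN_n=\Theta^n\cF$.

On slopes in $(0,1)$, the functor $\Theta$ acts by the increasing function $g(\mu)=\bigl(a+\mu/(1-\mu)\bigr)/q$. We have
\[
q\bigl(g(\mu)-\mu\bigr)=a-q-1+\frac1{1-\mu}+q(1-\mu)\geq a-(\sqrt q-1)^2,
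\]
with equality at $\mu_0=1-q^{-1/2}$.

If $a>(\sqrt q-1)^2$, slopes rise by at least a fixed amount until they reach or pass $1$. So a power of $\Theta$ kills any sum of semistable sheaves of positive slope. For each coherent $\cF$ some $\Phi^j\cF$ is such a sum, and condition (2) of Theorem~\ref{thm:criterion} follows.

If $a\leq(\sqrt q-1)^2$, then $g$ maps $[0,\mu_0]$ into $(0,\mu_0]$. The sheaf $\Phi\Oh_X$ has slope $g(0)$, so $H^0(\Theta^n\Phi\Oh_X)\neq0$ for all $n$. Therefore $B_{\geq1}$ needs a new generator in every degree.
\end{proof}

For $(\sqrt q-1)^2<a\leq q-1$, the correspondence holds even though $\Phi^n\Oh_X$ has slope in $(0,1)$, and so is not globally generated, for every $n\geq1$.

\subsection{Failure of left coherence}

The left-right asymmetry of ampleness found in \cite{kr} can also appear in the ring itself. Our example rests on Cutkosky's construction of irrational asymptotic multiplicities \cite{cu}.

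\begin{proposition}
Over any algebraically closed field there are a smooth projective threefold $X$, a finite endomorphism $\sigma$, and an ample sheaf $\cH$ with $\sigma^*\cH\cong\cH^4$, having the following property. For $\cL=\cH^{3c}$ and all $c\gg0$, the ring $B$ is a Koszul domain which is graded coherent on the right but not on the left.
\end{proposition}

\begin{proof}
Let $Y=E\times E$ for an elliptic curve $E$, with axes $F_1,F_2$ and diagonal $\Delta$. The sheaves $\cM=\Oh(F_1+F_2)$ and $\cN=\Oh(\Delta-2F_1)$ are symmetric, so pullback by $[2]$ raises each to its fourth power. We have $(\cM.\cM)=2$, $(\cM.\cN)=0$ and $(\cN.\cN)=-4$. Hence, for integers $u>0$ and $j\geq0$, the sheaf $\cM^u\otimes\cN^j$ is ample and has sections when $j<u/\sqrt2$, and it has no sections otherwise.

Let $X=\PP(\Oh\oplus\cN)$, with tautological sheaf $\xi$ and fibre coordinates $z\in H^0(\xi)$ and $w\in H^0(\xi\otimes\cN^{-1})$. We suppress pullbacks from $Y$. Then
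\begin{equation}\label{eq:sections}
H^0(X,\xi^l\otimes\cM^u)=\bigoplus_{j=0}^lH^0(Y,\cM^u\otimes\cN^j)\,z^{l-j}w^j.
\end{equation}
Let $\sigma$ be the endomorphism over $[2]$ given by $[z^4:w^4]$, and let $Z$ be the divisor $z=0$. Then $\sigma^*Z=4Z$. The sheaf $\cH=\xi\otimes\cM^2$ is ample and $\sigma^*\cH\cong\cH^4$. The ring $B$ is a domain because $X$ is integral and $\sigma$ is onto. For $c\gg0$ it is Koszul and right graded coherent by Theorems~\ref{thm:A} and~\ref{thm:B}.

Put $\mc{K}=\xi\otimes\cM\otimes\cH^{-c}$, so that $\Psi^n\mc{K}=\xi^{4^n-c}\otimes\cM^{4^n-2c}$. Let $v_n$ be the least order of vanishing along $Z$ of a nonzero section of $\Psi^n\mc{K}$. By \eqref{eq:sections}, $v_n/4^n\to1-1/\sqrt2$. Suppose $\Gamma^\ell_*\mc{K}$ were generated by finitely many nonzero sections $t_i$, of degrees $n_i$. Since each $\cL_j$ is globally generated, we would have
\[
v_n/4^n=\min_i\operatorname{ord}_Z(t_i)/4^{n_i}\qquad(n\gg0).
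\]
The right side is a fixed rational number. So $\Gamma_*^\ell\mc{K}$ is not finitely generated.

For $c\gg0$ we may choose sections $y_1,y_2$ of $\mc{K}^{-1}$ whose divisors have no common component, and a nonzero section $h$ of $\cL\otimes\mc{K}$. Then $hy_1,hy_2\in B_1$. The divisors of $\sigma^{n*}y_1$ and $\sigma^{n*}y_2$ have no common component either. So the solutions of $b_1\cdot hy_1+b_2\cdot hy_2=0$ with $b_1,b_2\in B_n$ are exactly the pairs
\[
(t\,\sigma^{n*}y_2,\ -t\,\sigma^{n*}y_1),\qquad t\in H^0(\Psi^n\mc{K}).
\]
Thus the left ideal generated by $hy_1$ and $hy_2$ has module of relations $\Gamma_*^\ell(\mc{K})(-1)$, and it is not finitely presented.
\end{proof}

\end{document}
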